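\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{keywords}{\par\medskip\noindent\textbf{Keywords:}\ }{\par}
\newenvironment{AMS}{\par\medskip\noindent\textbf{2020 Mathematics Subject Classification:}\ }{\par}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}

\title{A short proof of rainbow Hamiltonicity under the local Fan condition in graph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\ldots,G_n$ be $2$-connected graphs on the same $n$ vertices, and
call a vertex low if its degree in some $G_i$ is below $n/2$. The local Fan
condition asks that two low vertices joined by a rainbow path of length at
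most two be adjacent in every $G_i$. Chen and Chen proved that a system
with this property and no rainbow Hamilton cycle has no common edge and
obeys a degree-sequence inequality. They left open whether such a system
exists. We give a short, self-contained proof that it does not: the local
Fan condition always yields a rainbow Hamilton cycle. Their structural
theorem and their local Ore theorem follow at once. We cover the low
vertices by a rainbow linear forest containing an edge with many available
colors, and turn this forest into a Hamilton cycle by one switching
operation. The last step adapts the flexible pairs of Li, Li, Wang and Wei.
\end{abstract}

\begin{keywords}
graph system, rainbow Hamilton cycle, Fan-type condition, Ore-type
condition, linear forest, switching
\end{keywords}

\begin{AMS}
05C45, 05C38
\end{AMS}

\section{Introduction}

Throughout, $V$ is a set of $n\ge3$ vertices and $\G=(G_1,\ldots,G_n)$ is a
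\emph{graph system} on $V$, that is, a list of $n$ simple graphs with vertex
set $V$. The elements of $[n]=\{1,\ldots,n\}$ are \emph{colors}. An edge $e$
of the complete graph $K_V$ \emph{admits} color $i$ if $e\in E(G_i)$. To
\emph{color} a set of edges is to give its members distinct colors that they
admit, and a set or subgraph is \emph{rainbow} if it can be colored.

Fan \cite{Fan} showed that a $2$-connected graph on $n$ vertices has a
Hamilton cycle if no two vertices of degree below $n/2$ are at distance two.
This extends the theorems of Dirac and Ore, both of which now have rainbow
versions. Confirming a conjecture from \cite{Aharoni}, Joos and Kim
\cite{JoosKim} found a rainbow Hamilton cycle whenever every $G_i$ has
minimum degree at least $n/2$. Zhang and You \cite{ZhangYou} and Li, Li,
Wang and Wei \cite{LLWW} proved that it is enough for every $G_i$ to satisfy
Ore's condition. The latter proof starts from a Hamiltonian-connectedness
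theorem of Li and Luo \cite{LiLuo}.

A version of Fan's condition for systems was introduced by Chen and Chen
\cite{ChenChen}. It involves the \emph{system degree} and the set of
\emph{common edges},
\[
 \delta(v)=\min_{i\in[n]}d_{G_i}(v),\qquad
 E_\cap=\bigcap_{i=1}^nE(G_i),
\]
and the length $d^c(u,v)$ of a shortest rainbow path from $u$ to $v$
(infinite if there is none). The condition is that, for all distinct $u,v$,
\begin{equation*}
 \delta(u),\delta(v)<\frac n2,\qquad d^c(u,v)\le2
 \quad\Longrightarrow\quad uv\in E_\cap.
 \tag{RF}
\end{equation*}
To state their main result, let $a_1\ge\cdots\ge a_n$ be the system degrees
and put
\[
 \Delta=a_1,\qquad S=\sum_{j=1}^na_j,\qquad
 \Gamma=\sum_{j=2}^{\Delta+1}(\Delta-a_j).
\]

\begin{theorem}[Structural obstruction {\cite[Theorem~1.1]{ChenChen}}]
\label{thm:structural}
If a system $\G$ of $2$-connected graphs satisfies \textup{(RF)} and has no
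rainbow Hamilton cycle, then $E_\cap=\varnothing$ and $2S+\Gamma\le n^2-1$.
\end{theorem}

In other words, a system of $2$-connected graphs satisfying \textup{(RF)}
has a rainbow Hamilton cycle provided that $E_\cap\ne\varnothing$ or
$2S+\Gamma\ge n^2$. Whether this proviso can be dropped is posed as an open
problem in \cite[Section~7]{ChenChen}. We prove
Theorem~\ref{thm:structural} by showing that it can.

\begin{theorem}[Local Fan Hamiltonicity]\label{thm:fan}
Every system $\G$ of $2$-connected graphs that satisfies \textup{(RF)} has a
rainbow Hamilton cycle.
\end{theorem}

The local Ore theorem \cite[Theorem~1.5]{ChenChen} is the case $t=n$ of the
following consequence. The case $t=n-1$ replaces the cycle of length at
least $n-1$ in \cite[Theorem~1.6]{ChenChen} by a Hamilton cycle when $n$ is
even.

\begin{corollary}[Local Ore Hamiltonicity]\label{cor:ore}
Let $t=n$, or let $n$ be even and $t=n-1$. A system of $2$-connected graphs
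has a rainbow Hamilton cycle if, for all distinct $u,v$,
\[
 \delta(u)+\delta(v)<t,\qquad d^c(u,v)\le2
 \quad\Longrightarrow\quad uv\in E_\cap.
\]
\end{corollary}

The proof of Theorem~\ref{thm:structural} in \cite{ChenChen} passes through
a trapped-endpoint lemma, theorems on spanning paths and almost-spanning
cycles, six claims on paths and $(n-1)$-cycles, and a double count in an
auxiliary digraph. None of these is needed here, and neither is any of the
theorems quoted above.

We do borrow two ideas, and prove what we need of each. For a single graph,
joining paths whose ends have large degree is the closure argument of Bondy
and Chv\'atal \cite{BondyChvatal}; for its use with Fan-type conditions see
Veldman \cite{Veldman}, and compare the Ore-cycle lemma in \cite{LRWZ}. Our
handling of colors comes from Li, Li, Wang and Wei \cite[Section~2]{LLWW}.
The weight count in Lemma~\ref{lem:switch}, conditions (C1) and (C2),
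Claims~1 and~2, and the first enlargement in Section~\ref{sec:closure} are
adapted from their argument with flexible pairs. Ore's condition gives them
a large degree sum at every nonedge, whereas \textup{(RF)} gives no such
bound at a vertex of small degree. The ingredients added here to overcome
this are a forest through those vertices that contains an edge with many
colors, the preservation of that edge in Lemma~\ref{lem:path}, and the
invariant \eqref{eq:invariant} with the second enlargement.

Section~\ref{sec:switch} introduces the switch and uses it to extend a
suitable forest to a rainbow Hamilton path. Section~\ref{sec:closure} turns
the path into a cycle. Section~\ref{sec:fan} builds the forest and deduces
the results stated above.

\section{Rainbow switching and extension}\label{sec:switch}

Neither \textup{(RF)} nor connectivity is assumed in this section or the
next. We identify paths, cycles and forests in $K_V$ with their edge sets,
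and write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$.

A vertex $v$ is \emph{low} if $\delta(v)<n/2$ and \emph{high} otherwise. Let
$L$ be the set of low vertices and let $\ell=|L|$. An edge of $K_V$ is
\emph{heavy} if both its ends are high, and \emph{light} otherwise. It is
\emph{rich} if it is common or admits more than $2\ell$ colors. A
\emph{cover} is a rainbow linear forest (a union of vertex-disjoint paths)
in which every vertex of $L$ has degree two.

\subsection{The weighted switch}

Let $Q$ be a Hamilton cycle of $K_V$, let $e\in Q$, and write
$Q-e=x_1\cdots x_n$. For an edge $e'=x_ix_{i+1}$ of this path,
\emph{switching $e$ with $e'$} replaces $e,e'$ by the \emph{new edges}
$x_1x_{i+1}$ and $x_ix_n$. The result is the Hamilton cycle
\[
 Q'=x_1\cdots x_i\,x_nx_{n-1}\cdots x_{i+1}\,x_1.
\]
If $i=1$ or $i=n-1$, the new edges are $e$ and $e'$ again. In every case
they are distinct and lie outside $Q-e-e'$.

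Fix two distinct colors $a,b$. The \emph{weight} $w(e')\le4$ is the number
of new edges admitting $a$ plus the number admitting $b$. Call $e'$
\emph{good} if $w(e')\ge3$. In that case we name the new edges $f,g$ so that
\begin{equation}\label{eq:good}
 f\text{ admits both $a$ and $b$,}\qquad
 g\text{ admits at least one of them.}
\end{equation}
In particular, $\{f,g\}$ can be colored with $a$ and $b$.

\begin{lemma}[Weighted switch]\label{lem:switch}
If $e$ is heavy, then $Q-e$ has a good edge. If in addition some edge of
$Q-e$ has weight zero, then $Q-e$ has at least two good edges.
\end{lemma}

\begin{proof}
The $n-1$ weights add up to
\[
 d_{G_a}(x_1)+d_{G_b}(x_1)+d_{G_a}(x_n)+d_{G_b}(x_n)\ge2n.
\]
With no good edge the sum would be at most $2(n-1)$. With just one good edge
and an edge of weight zero it would be at most $4+2(n-3)=2n-2$.
\end{proof}

\subsection{A spanning path through a prescribed edge}

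\begin{lemma}[Extension of a cover]\label{lem:path}
If $\G$ has no rainbow Hamilton cycle, then every edge $e_0$ of a cover lies
on a rainbow Hamilton path whose ends are both high.
\end{lemma}

\begin{proof}
Take a cover $F$ containing $e_0$ with as many edges as possible, and extend
it to a Hamilton cycle $Q$ of $K_V$. Every edge of $Q\setminus F$ is heavy,
so it suffices to show that there is only one. Suppose that $e,e^*$ are two
of them. A coloring of $F$ then leaves two colors $a,b$ unused. Take weights
with respect to $e,a,b$.

If $w(e^*)>0$, switch $e$ with $e^*$ and add to $F$ a new edge that admits
$a$ or $b$. If $w(e^*)=0$, Lemma~\ref{lem:switch} gives a good edge
$e'\ne e_0$; switch $e$ with $e'$ and replace $F$ by $(F-e')+f+g$. Either
way we obtain a larger rainbow subset of $Q'$ that contains $e_0$, and no
vertex has lost degree. This subset is not all of $Q'$, since $Q'$ is not
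rainbow. It is therefore a cover, contrary to the choice of $F$.
\end{proof}

\section{Closure through a rich edge}\label{sec:closure}

A good switch uses two spare colors, while a rainbow Hamilton path leaves
only one. To gain the second, we grow a set $P$ of edges that can be colored
from a fixed set of $|P|-1$ colors after any one of its edges is deleted.

\begin{theorem}[Rich-edge closure]\label{thm:closure}
If some cover contains a rich edge, then $\G$ has a rainbow Hamilton cycle.
\end{theorem}

\begin{proof}
Suppose there is no rainbow Hamilton cycle. A \emph{configuration}
$(Q,P,A,B)$ consists of a Hamilton cycle $Q$ of $K_V$, a set $P\subseteq Q$,
and disjoint sets $A,B$ of colors with $|A|=|P|-1$, such that
\begin{enumerate}
\item[(C1)] $P-p$ can be colored from $A$ for every $p\in P$;
\item[(C2)] $P$ can be colored from $A+c$ for every $c\in B$;
\item[(C3)] $Q\setminus P$, apart from at most one heavy edge, can be
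colored from $[n]\setminus A$.
\end{enumerate}
Note that $[n]\setminus A$ has $|Q\setminus P|+1$ elements. The next two
claims apply to every configuration.

\medskip
\noindent\textbf{Claim 1: a good switch preserves $P$.}
\emph{Let $e\in Q\setminus P$ be heavy, let $(Q\setminus P)-e$ be colored
from $[n]\setminus A$, and let $a,b$ be the two unused colors outside $A$.
Then there are a Hamilton cycle $Q'\supseteq P$ and distinct edges
$f,g\in Q'\setminus P$ satisfying \eqref{eq:good} such that
$(Q'\setminus P)-f-g$ can be colored avoiding $A+a+b$.}

\smallskip
By Lemma~\ref{lem:switch} we can switch $e$ with a good edge $e'$. If
$e'\in P$, color $P-e'$ from $A$ by (C1), color $f,g$ with $a,b$, and keep
all other colors. Then $Q'$ is rainbow, a contradiction. So $e'\notin P$,
and $Q'$ is as claimed, with the retained edges keeping their colors.

\medskip
\noindent\textbf{Claim 2: the exceptional edge can be removed.}
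\emph{After changing only $Q$, we can color all of $Q\setminus P$ from
$[n]\setminus A$. The one color outside $A$ that is left unused does not lie
in $B$.}

\smallskip
If (C3) has an exceptional edge, apply Claim~1 to it and color $f,g$ with
$a,b$. If the unused color were in $B$, then (C2) would extend the coloring
to the whole cycle. This proves the claim.

\medskip
\noindent\emph{The extremal choice.}
Let $e_0$ be a rich edge of a cover. Joining the ends of the path from
Lemma~\ref{lem:path} gives a configuration with $P=\{e_0\}$,
$A=\varnothing$, and $B$ the set of colors admitted by $e_0$. By Claim~2,
$B\ne[n]$. Since $e_0$ is rich, $|B|>2\ell$. Writing $\lambda(X)$ for the
number of light edges in $X$, we thus have
\begin{equation}\label{eq:invariant}
 |B|+\lambda(P)>2\ell.
\end{equation}

Among all configurations satisfying \eqref{eq:invariant}, choose one with
$|P|$ largest. Color $Q\setminus P$ as in Claim~2, and let $b\notin A\cup B$
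be the unused color. Every color of $B$ appears on $Q\setminus P$. A
Hamilton cycle has at most $2\ell$ light edges, so
\[
 \lambda(Q\setminus P)\le2\ell-\lambda(P)<|B|.
\]
Hence some heavy edge $e\in Q\setminus P$ has a color $a\in B$. Uncolor $e$
and apply Claim~1 to obtain $Q',f,g$.

\medskip
\noindent\emph{The enlargement.}
By \eqref{eq:good}, one of the following cases occurs. Consider the
corresponding quadruple:
\[
\begin{array}{ll}
 (Q',\ P+f,\ A+a,\ B-a+b)&\text{if $g$ is heavy or admits $b$;}\\[3pt]
 (Q',\ P+g,\ A+a,\ B-a)&\text{if $g$ is light and admits $a$ but not $b$.}
\end{array}
\]
We check that it is a configuration satisfying \eqref{eq:invariant}. In both
cases the edge $q$ added to $P$ admits $a$.

For (C1), deleting $q$ leaves $P$, which can be colored from $A+a$ because
$a\in B$. After deleting $p\in P$ instead, color $P-p$ from $A$ and give $q$
color $a$. For (C2) with $c\in B-a$, color $P$ from $A+c$ and give $q$ color
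$a$. For $c=b$ in the first case, color $P$ from $A+a$ and give $f$ color
$b$. For (C3), in the first case $g$ is the exceptional heavy edge or
receives color $b$, and in the second case $f$ receives color $b$. Finally,
\eqref{eq:invariant} persists: in the first case $|B|$ is unchanged, and in
the second $|B|$ falls by one while $\lambda(P)$ rises by one. This
contradicts the maximality of $|P|$.
\end{proof}

\section{The local Fan and Ore theorems}\label{sec:fan}

It remains to find a cover with a rich edge.

\subsection{Low-degree cliques}

Assume in this subsection that every $G_i$ is $2$-connected, so that
$\delta(v)\ge2$ for all $v$, and that \textup{(RF)} holds. Every edge of
$\bigcup_iG_i$ inside $L$ is then common, and two adjacent common edges form
a rainbow path. By \textup{(RF)} again, the components of the graph that
$\bigcup_iG_i$ induces on $L$ are cliques of common edges. We call their
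vertex sets \emph{low cliques}. All neighbors of a low clique outside it are
high, and
\begin{equation}\label{eq:separation}
 \text{no rainbow path of length two joins different low cliques.}
\end{equation}

\begin{lemma}[A path through a low clique]\label{lem:clique}
For every low clique $K$ and every set of $|K|+1$ colors, some path whose
set of internal vertices is $K$ can be colored with these colors.
\end{lemma}

\begin{proof}
Let $x\in K$. If $K=\{x\}$, take an edge at $x$ in the first color and,
using $\delta(x)\ge2$, a different edge at $x$ in the second.

Let $|K|\ge2$. From $|K|\le\delta(x)+1$ and $n\ge2\delta(x)+1$ we get
$|V\setminus K|\ge\delta(x)\ge2$. Each $G_i$ therefore has a matching $M_i$
of two edges between $K$ and $V\setminus K$, since otherwise one vertex
would meet all such edges and its deletion would disconnect $G_i$. Take
three of the given colors, $i,j,k$, and write $M_i=\{yz,y'z'\}$ with
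$y,y'\in K$. Either some edge of $M_j\cup M_k$ is disjoint from an edge of
$M_i$, or $M_j=M_k=\{yz',y'z\}$. In both cases two disjoint edges leave $K$
in two different given colors. Join their ends in $K$ by a path spanning
$K$, and give its $|K|-1$ common edges the remaining colors.
\end{proof}

\begin{lemma}[A rich edge]\label{lem:rich}
If $L\ne\varnothing$, then some rainbow path whose internal vertices form a
low clique contains a rich edge.
\end{lemma}

\begin{proof}
If a low clique has at least two vertices, its path from
Lemma~\ref{lem:clique} contains a common edge. So assume that all low
cliques are single vertices. For a high vertex $h$, put
\[
 T(h)=\{(x,i)\in L\times[n]:xh\in E(G_i)\}.
\]
Each of the $\ell n$ pairs $(x,i)$ lies in at least two of these sets, and
there are fewer than $n$ high vertices. Thus $|T(h)|>2\ell$ for some $h$.
Some $x$ then occurs in $T(h)$ with two different colors. No other low
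vertex $x'$ occurs in $T(h)$, since $xhx'$ would be rainbow, contrary to
\eqref{eq:separation}. Hence $xh$ admits $|T(h)|>2\ell$ colors and is rich.
Give it one of them and, using $\delta(x)\ge2$, add a second edge at $x$ in
another color.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:fan} and~\ref{thm:structural}]
We construct a cover with a rich edge. If $L=\varnothing$, any edge of $G_1$
is rich and forms a cover by itself. Otherwise start with the path from
Lemma~\ref{lem:rich}, colored, and treat the remaining low cliques one at a
time.

When a clique $K$ is reached, the forest built so far has all its vertices
in $V\setminus K$, so it has at most $n-|K|-1$ edges. At least $|K|+1$
colors are therefore unused, and Lemma~\ref{lem:clique} gives a path through
$K$ in unused colors. This path is disjoint from every earlier one. Indeed,
a shared vertex would be a high end of both paths, and the two edges at that
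vertex have different colors, contradicting \eqref{eq:separation}.

The final forest is a cover with a rich edge, so Theorem~\ref{thm:closure}
gives a rainbow Hamilton cycle. This proves Theorem~\ref{thm:fan}. In
particular the cycle exists when $E_\cap\ne\varnothing$ or
$2S+\Gamma\ge n^2$, which is Theorem~\ref{thm:structural}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ore}]
The system degrees of two low vertices add up to at most $n-1$, and to at
most $n-2$ when $n$ is even. The hypothesis thus implies \textup{(RF)}, and
Theorem~\ref{thm:fan} applies.
\end{proof}

\section{Concluding remarks and open problems}

Corollary~\ref{cor:ore} determines the local Ore threshold for rainbow
Hamiltonicity for every $n\ge5$: it is $n$ for odd $n$ and $n-1$ for even
$n$. The matching examples are those of \cite{ChenChen}. Taking $n$ copies
of $K_{k,k+1}$ when $n=2k+1$, or of $K_{k-1,k+1}$ when $n=2k$, gives a
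non-Hamiltonian system that satisfies the implication with $t=n-1$ or
$t=n-2$, respectively.

For odd $n$ and $t=n-1$, Chen and Chen also prove a long-cycle theorem and a
prescribed-set closure theorem. These are separate from
Theorem~\ref{thm:structural} and are not reproved here. Their problem of
classifying the non-Hamiltonian systems at that threshold now concerns odd
orders only.

Condition \textup{(RF)} ties the members of the system together, and we used
it only to build the cover. In view of the rainbow Ore theorem
\cite{LLWW,ZhangYou}, one may ask whether it is enough for each $G_i$
separately to be $2$-connected and to satisfy Fan's condition. Our argument
does not decide this, since the vertices of small degree may then vary
freely with the color.

\section*{Declarations}
\paragraph{AI-assisted tools.}
This paper, including its proofs, was written by an AI system. No step of
the argument relies on computation.

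\end{document}
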